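# Rigid objects and semistable modules over internally Calabi–Yau algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every stability parameter assigns to a finite dimensional module a canonical semistable subquotient. We show that, in the interior of an internally 3-Calabi–Yau algebra, this operation preserves τ-rigidity. This is false for general algebras. Under a bimodule Calabi–Yau hypothesis, or for any quiver with potential, we show further that it takes each mutation either to a mutation or to the identity. Thus two basic properties of Calabi–Yau reduction extend from parameters in the g-vector fan to all parameters, including those whose semistable category is wild and has no projective objects. As an application, every face of the Newton polytope of a skew-symmetric cluster monomial is governed by a reachable τ-rigid semistable module.

## 1. Introduction

Let $\mathcal E$ be a Frobenius cluster category with cluster-tilting object $T$. Pressland [Pre, Thm. 3.4], building on work of Keller–Reiten, shows that $A=\operatorname{End}_{\mathcal E}(T)^{\mathrm{op}}$ is internally 3-Calabi–Yau with respect to the idempotent $e$ of the projective summands. The rigid objects of $\mathcal E$ give τ-rigid modules over $\underline A=A/AeA$, and those reachable from $T$ by mutation model cluster monomials.

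A standard inductive tool in this theory is reduction at a rigid object, due to Iyama–Yoshino [IYo] and, for modules, to Jasso [Jas]. It models the freezing of cluster variables. It replaces $\operatorname{mod}\underline A$ by the category $\mathcal W_\theta$ of $\theta$-semistable modules, where $\theta$ is the g-vector of the chosen object. Bongartz completion carries other rigid objects to the reduction, compatibly with mutation (see [CWZ]).

Outside finite type, there are parameters $\theta$ that do not lie in the g-vector fan. They must be considered in order to understand Harder–Narasimhan filtrations, or all the faces of the Newton polytope of a cluster variable. In the physics literature, the passage to $\mathcal W_\theta$ is known as Higgsing. For such $\theta$, the category $\mathcal W_\theta$ may have infinitely many simple objects and no projective ones, and there is no rigid object at which to reduce. The aim of this paper is to show that rigidity and mutation nevertheless descend to $\mathcal W_\theta$.

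In Section 2 we fix the setting and recall the semistable subquotient $w_\theta M\in\mathcal W_\theta$ of a module $M$. In Section 3 we prove the following result, which applies to unreachable objects as well as reachable ones.

**Theorem 1** (Theorem 3.2). *Let $A$ be internally 3-Calabi–Yau with respect to $e$, and assume that finite dimensional $\underline A$-modules are perfect over $A$. If $M$ is a finite dimensional τ-rigid $\underline A$-module, then $w_\theta M$ is τ-rigid in $\mathcal W_\theta$ for every $\theta$. The same holds over the complete Jacobian algebra of any quiver with potential.*

In Section 4 we turn to mutation. Here we work with a 3-Calabi–Yau dg algebra $\Gamma$ (Definition 2.1). This covers the Frobenius categories constructed in [Pre, Thm. 4.10] for $d=3$, and also all quivers with potential, Jacobi-finite or not. When $H^0\Gamma$ is finite dimensional, the graph $\mathsf E(\Gamma)$ below is the exchange graph of all cluster-tilting objects in the cluster category of $\Gamma$.

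**Theorem 2** (Theorem 4.4). *For every $\theta$, the assignment $Y\mapsto\operatorname{Fac}(w_\theta H^0Y)$ defines a map of exchange graphs $\mathsf E(\Gamma)\to\mathsf E(\mathcal W_\theta)$ sending adjacent vertices to adjacent or equal vertices. In particular, if $M$ is reachable then $w_\theta M$ is reachable in $\mathcal W_\theta$.*

In Section 5 we apply these results to cluster algebras.

**Theorem 3** (Theorem 5.2). *Let $M$ be the module attached to a cluster monomial by a non-degenerate quiver with potential. Up to a monomial factor, every initial form of its F-polynomial is the F-polynomial of a reachable τ-rigid object of a category $\mathcal W_\theta$. Every stable quotient of this object is obtained from a vertex simple by spherical twists and a shift.*

For hereditary algebras, the analogue of Theorem 1 follows from right exactness of $\operatorname{Ext}^1$. Our replacement for this, Lemma 3.1, is modelled on Mukai's lemma for sheaves on K3 surfaces [Muk]. The description of faces by semistable subquotients is due to Baumann–Kamnitzer–Tingley [BKT] and, for F-polynomials, to Fei [Fei]. The behaviour of semistable categories under mutation of the initial quiver is studied by Mou [Mou]. To prove Theorem 2 we adapt Amiot's fundamental domain [Ami] to hearts that are not module categories.

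These results fall short of the main open problem in this direction, the reachability conjecture ([BFL, Conj. 2.9], see also [Qin, Rem. 5.9]). It predicts that all cluster-tilting objects are reachable whenever $T[1]$ is, and is known for acyclic [BMRRT] and mutation-finite [Yur] quivers. We prove no new case of it. Theorem 2 provides an invariant of the components of $\mathsf E(\Gamma)$ for each $\theta$, and Theorem 1 shows that unreachable objects obey the same local rigidity constraints as reachable ones.

## Notation and conventions

We work over a field $\mathbb K$, taken to be $\mathbb C$ in Section 5, and write $\mathrm D$ for the $\mathbb K$-linear dual. For an object $M$ of an abelian category, $\operatorname{Fac}M$ consists of the quotients of finite direct sums of copies of $M$, and $\operatorname{Filt}M$ of the iterated extensions of copies of $M$.

For subcategories of a triangulated category, $\mathcal X*\mathcal Y$ consists of the objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. An object $X$ is *presilting* if $\operatorname{Hom}(X,X[i])=0$ for $i>0$, and *silting* if in addition it generates the category as a thick subcategory.

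## 2. Semistable subquotients

Recall from [Pre, Defn. 2.1] that an algebra $A$ is *internally 3-Calabi–Yau* with respect to an idempotent $e$ if it has global dimension at most $3$ and there are functorial isomorphisms
$$\mathrm D\operatorname{Ext}^i_A(M,N)\cong\operatorname{Ext}^{3-i}_A(N,M)$$
for perfect modules $M$ and $N$, with $M$ a finite dimensional $\underline A$-module. We also need a derived form of this condition.

**Definition 2.1.** By a *3-Calabi–Yau dg algebra* we mean a dg algebra $\Gamma$ such that

1. $H^i\Gamma=0$ for $i>0$, and $\operatorname{per}\Gamma$ is Krull–Schmidt;
2. the category $\mathcal D$ of dg modules with finite dimensional total cohomology is contained in $\operatorname{per}\Gamma$;
3. there are isomorphisms $\mathrm D\operatorname{Hom}(N,X)\cong\operatorname{Hom}(X,N[3])$, natural in $N\in\mathcal D$ and $X\in\operatorname{per}\Gamma$.

Its *cluster category* is the Verdier quotient $\mathcal C=\operatorname{per}\Gamma/\mathcal D$.

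**Example 2.2.** Let $A$ be Noetherian and bimodule internally 3-Calabi–Yau, with $\underline A$ finite dimensional. The proof of [Pre, Thm. 4.10] shows that the associated Kalck–Yang dg algebra satisfies Definition 2.1 and has zeroth cohomology $\underline A$.

The complete Ginzburg dg algebra of a quiver with potential also satisfies Definition 2.1, and its zeroth cohomology is the complete Jacobian algebra; see [KY] and [Pla, §2].

We write $\mathcal A$ for the category of finite dimensional modules over $\underline A$ or $H^0\Gamma$, as appropriate. A *stability parameter* is a homomorphism $\theta\colon K_0(\mathcal A)\to\mathbb R$. It determines four subcategories:

- $\mathcal T_\theta$ (respectively $\overline{\mathcal T}_\theta$) consists of the modules on whose non-zero quotients $\theta$ is positive (respectively non-negative);
- $\mathcal F_\theta$ (respectively $\overline{\mathcal F}_\theta$) consists of the modules on whose non-zero submodules $\theta$ is negative (respectively non-positive).

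By [BKT, §3], both $(\mathcal T_\theta,\overline{\mathcal F}_\theta)$ and $(\overline{\mathcal T}_\theta,\mathcal F_\theta)$ are torsion pairs. The category
$$\mathcal W_\theta=\overline{\mathcal T}_\theta\cap\overline{\mathcal F}_\theta$$
of *semistable* modules is closed under kernels, cokernels and extensions. Its simple objects are the *stable* modules.

**Definition 2.3.** For $M\in\mathcal A$, let $t_\theta M\subseteq\bar t_\theta M$ be its torsion submodules for these two torsion pairs. The *semistable subquotient* of $M$ is $w_\theta M=\bar t_\theta M/t_\theta M\in\mathcal W_\theta$.

Since $\mathcal W_\theta$ need not have an Auslander–Reiten translation, we take the Auslander–Smalø characterisation of τ-rigidity as the definition.

**Definition 2.4.** An object $N$ of an abelian length category $\mathcal W$ is *τ-rigid* if $\operatorname{Ext}^1(N,\operatorname{Fac}N)=0$, where quotients are taken in $\mathcal W$. In this case $\operatorname{Fac}N$ is a torsion class.

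The graph $\mathsf E(\mathcal W)$ has these torsion classes as vertices. Two are adjacent when one covers the other in the lattice of all torsion classes. An object is *reachable* if it is Ext-projective in a torsion class lying in the connected component of $0$.

For the module category of a finite dimensional algebra, this is the exchange graph of support τ-tilting modules [AIR, DIJ].

**Definition 2.5.** An object $X\in\operatorname{per}\Gamma$ is *finite two-term* if $X\in\operatorname{add}\Gamma*\operatorname{add}\Gamma[1]$ and $H^0X\in\mathcal A$. The graph $\mathsf E(\Gamma)$ has the basic finite two-term silting objects as vertices. Two are adjacent when they differ in exactly one indecomposable summand. In Sections 4 and 5, we call $M\in\mathcal A$ *reachable* if $M\in\operatorname{add}H^0Y$ for some $Y$ in the component of $\Gamma[1]$.

When $H^0\Gamma$ is finite dimensional, the quotient functor identifies $\mathsf E(\Gamma)$ with the exchange graph of cluster-tilting objects of $\mathcal C$ [Ami, AIR].

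## 3. Rigidity of semistable subquotients

In this section $\operatorname{Ext}^i$ means $\operatorname{Ext}^i_A$, for $A$ as in Theorem 1, or $\operatorname{Hom}_{\mathcal D}(-,-[i])$, for $\Gamma$ as in Definition 2.1. In both cases $\operatorname{Ext}^1$ classifies extensions in $\mathcal A$, and
$$\operatorname{Ext}^2(N,N')\cong\mathrm D\operatorname{Ext}^1(N',N)\qquad\text{for }N,N'\in\mathcal A.\tag{3.1}$$
By [Pre, Thm. 3.4, Prop. 3.6], the first case includes the endomorphism algebra of any cluster-tilting object in a Frobenius cluster category.

**Lemma 3.1** (cf. [Muk]). *Let $M\in\mathcal A$ be τ-rigid, and let $L$ be its torsion submodule for a torsion pair $(\mathcal T,\mathcal F)$. If $L'\subseteq M^a$ is a submodule belonging to $\mathcal T$, then*
$$\operatorname{Ext}^1(M^a/L',\,M/L)=0=\operatorname{Ext}^1(L,\,M^a/L').$$

*Proof.* Write $C=M^a/L'$, and consider the exact sequence
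$$\operatorname{Hom}(L',M/L)\to\operatorname{Ext}^1(C,M/L)\to\operatorname{Ext}^1(M^a,M/L).$$
The first term vanishes because $L'\in\mathcal T$ and $M/L\in\mathcal F$. The last vanishes because $M/L\in\operatorname{Fac}M$. This gives the first equality, and so $\operatorname{Ext}^2(M/L,C)=0$ by (3.1).

Since $C\in\operatorname{Fac}M$, both outer terms of the exact sequence
$$\operatorname{Ext}^1(M,C)\to\operatorname{Ext}^1(L,C)\to\operatorname{Ext}^2(M/L,C)$$
now vanish, which gives the second equality. ∎

**Theorem 3.2.** *If $M\in\mathcal A$ is τ-rigid, then $w_\theta M$ is τ-rigid in $\mathcal W_\theta$ for every $\theta$.*

*Proof.* Put $L=\bar t_\theta M$ and $N=w_\theta M$. Let $N'=N^a/N''$, where $N''\subseteq N^a$ lies in $\mathcal W_\theta$. We must show that $\operatorname{Ext}^1(N,N')=0$.

Let $L'\subseteq L^a$ be the preimage of $N''$. It is an extension of $N''$ by $(t_\theta M)^a$, and so belongs to $\overline{\mathcal T}_\theta$. By Lemma 3.1, $\operatorname{Ext}^1(L,M^a/L')=0$. Apply $\operatorname{Hom}(L,-)$ to
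$$0\to N'\to M^a/L'\to(M/L)^a\to0.$$
Since $\operatorname{Hom}(L,M/L)=0$, we obtain $\operatorname{Ext}^1(L,N')=0$.

Finally, there is an exact sequence
$$\operatorname{Hom}(t_\theta M,N')\to\operatorname{Ext}^1(N,N')\to\operatorname{Ext}^1(L,N'),$$
whose first term vanishes because $N'\in\overline{\mathcal F}_\theta$. ∎

**Corollary 3.3.** *Let $L$ be the torsion submodule of a τ-rigid module $M\in\mathcal A$ for any torsion pair. Then $L$ and $M/L$ have no self-extensions, and $\operatorname{Ext}^1(L,M/L)=0$.*

*Proof.* Lemma 3.1 with $a=1$ and $L'=L$ gives the two statements involving $M/L$. With $L'=0$ it gives $\operatorname{Ext}^1(L,M)=0$. This space contains $\operatorname{Ext}^1(L,L)$, because $\operatorname{Hom}(L,M/L)=0$. ∎

**Example 3.4.** Theorem 3.2 fails without the Calabi–Yau hypothesis, even for projective modules. Consider representations of the quiver
$$0\xrightarrow{\ a\ }1\overset{\alpha,\beta}{\rightrightarrows}2\xrightarrow{\ b\ }3$$
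with the relation $\beta a=0$. The projective $P_0$ is uniserial, with composition factors $S_0,S_1,S_2,S_3$ from top to socle. For $\theta=(-1,1,-1,1)$ we have $t_\theta P_0=S_3$ and $\bar t_\theta P_0=\operatorname{rad}P_0$. Hence $w_\theta P_0$ is a regular Kronecker module of dimension vector $(1,1)$, which has a self-extension.

## 4. Compatibility with mutation

Let $\Gamma$ be a 3-Calabi–Yau dg algebra. The functor $w_\theta$ is not exact, so we cannot simply apply it to exchange triangles. Instead, we realise $\mathcal W_\theta$ as a Serre subcategory of another heart, and lift each vertex of $\mathsf E(\Gamma)$ to a silting object adapted to that heart.

For the heart $\mathcal H$ of a bounded t-structure on $\mathcal D$, put
$$\mathsf F(\mathcal H)=\{X\in\operatorname{per}\Gamma:\operatorname{Hom}(X,\mathcal H[i])=0\text{ for }i\neq0,1\}.$$
For example, two-term objects belong to $\mathsf F(\mathcal A)$.

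We use two standard facts. First, a silting object $X$ determines a bounded t-structure on $\mathcal D$, with heart
$$\mathcal H_X=\{N\in\mathcal D:\operatorname{Hom}(X,N[i])=0\text{ for }i\ne0\}.$$
The functor $\operatorname{Hom}(X,-)$ identifies $\mathcal H_X$ with the category of finite dimensional right $\operatorname{End}(X)$-modules. Indeed, this is the standard t-structure of the derived endomorphism algebra of $X$, transported along the derived equivalence defined by $X$.

Second, if $X\in\mathsf F(\mathcal H)$ is silting, then by [Pol, Lem. 1.1.2] the classes
$$\mathcal U_X=\{N\in\mathcal H:\operatorname{Hom}(X,N[1])=0\},\qquad\mathcal V_X=\{N\in\mathcal H:\operatorname{Hom}(X,N)=0\}\tag{4.1}$$
form a torsion pair in $\mathcal H$, with tilt $\mathcal H_X=\mathcal V_X[1]*\mathcal U_X$.

**Lemma 4.1** (cf. [Ami, §2]). *For $X,X'\in\mathsf F(\mathcal H)$ and $j\le0$, the map*
$$\operatorname{Hom}(X,X'[j])\to\operatorname{Hom}_{\mathcal C}(X,X'[j])$$
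*is bijective. Moreover, $\operatorname{Hom}_{\mathcal C}(Y,Y[1])=0$ for every silting object $Y$.*

*Proof.* We use the t-structure with heart $\mathcal H$. Let $Z\in\operatorname{per}\Gamma$ satisfy $\operatorname{Hom}(\mathcal D^{\le1},Z)=0$. The space $\operatorname{Hom}_{\mathcal C}(X,Z)$ is the colimit of the spaces $\operatorname{Hom}(\hat X,Z)$ over all triangles
$$N[-1]\to\hat X\to X\to N$$
with $N\in\mathcal D$. As $\operatorname{Hom}(X,\mathcal D^{\ge1})=0$, the last map factors through $\tau_{\le0}N$. Hence the triangles with $N\in\mathcal D^{\le0}$ are cofinal. For these triangles, $\operatorname{Hom}(X,Z)\to\operatorname{Hom}(\hat X,Z)$ is bijective, so $\operatorname{Hom}(X,Z)\cong\operatorname{Hom}_{\mathcal C}(X,Z)$.

For $N\in\mathcal H$ and $i\ge-1$ we have
$$\operatorname{Hom}(N[i],X'[j])\cong\mathrm D\operatorname{Hom}(X',N[i+3-j]).$$
This vanishes when $j\le0$, so we may take $Z=X'[j]$. If $X=X'=Y$ and $\mathcal H=\mathcal H_Y$, it also vanishes when $j=1$, which gives the second statement. ∎

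Now fix a torsion pair $(\mathcal T,\mathcal F)$ in $\mathcal A$, and let $\mathcal H=\mathcal F[1]*\mathcal T$ be its Happel–Reiten–Smalø tilt. Let $X$ be finite two-term, let $L$ be the torsion submodule of $M=H^0X$, and put $\overline M=M/L$. Complete the composite $p\colon X\to M\to\overline M$ to a triangle
$$X^{\mathcal T}\to X\xrightarrow{\ p\ }\overline M\to X^{\mathcal T}[1].\tag{4.2}$$
This construction, a variant of an inverse spherical twist, commutes with direct sums. We have $X^{\mathcal T}\cong X$ in $\mathcal C$. Moreover, $X^{\mathcal T}$ has no positive cohomology, and $H^0X^{\mathcal T}=L$.

**Proposition 4.2.** *The object $X^{\mathcal T}$ belongs to $\mathsf F(\mathcal H)$. If $X$ is presilting, then so is $X^{\mathcal T}$, and $\operatorname{Hom}(X^{\mathcal T},\overline M[i])=0$ for $i\ne2$.*

*Proof.* Let $N\in\mathcal A$. By the description of the cohomology of $X^{\mathcal T}$, the space $\operatorname{Hom}(X^{\mathcal T},N[i])$ vanishes for $i<0$. For $i\ge2$, the triangle (4.2) identifies it with $\operatorname{Ext}^{i+1}(\overline M,N)\cong\mathrm D\operatorname{Ext}^{2-i}(N,\overline M)$. Hence it vanishes for $i>2$, and
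$$\operatorname{Hom}(X^{\mathcal T},N)\cong\operatorname{Hom}(L,N),\qquad\operatorname{Hom}(X^{\mathcal T},N[2])\cong\mathrm D\operatorname{Hom}(N,\overline M).\tag{4.3}$$
The first of these spaces vanishes for $N\in\mathcal F$, and the second for $N\in\mathcal T$. Therefore $X^{\mathcal T}\in\mathsf F(\mathcal H)$.

Now assume that $X$ is presilting. Since $X$ is two-term, the map $\operatorname{Hom}(X,X[1])\to\operatorname{Hom}(X,M[1])$ is surjective, and $\operatorname{Hom}(X,-[1])$ is right exact on $\mathcal A$. So $\operatorname{Hom}(X,N[1])=0$ for all $N\in\operatorname{Fac}M$. As $\operatorname{Ext}^1(M,N)$ embeds in this space, $M$ is τ-rigid.

By Corollary 3.3 and (3.1), $\operatorname{Ext}^2(\overline M,\overline M)=0$. Since also $\operatorname{Hom}(X,\overline M[1])=0$, the triangle (4.2) gives $\operatorname{Hom}(X^{\mathcal T},\overline M[1])=0$. Together with the first paragraph, this proves the last assertion.

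For $i\ge1$, the triangle (4.2) gives
$$\operatorname{Hom}(X^{\mathcal T},X[i])\cong\operatorname{Hom}(\overline M,X[i+1])\cong\mathrm D\operatorname{Hom}(X,\overline M[2-i]),$$
which vanishes unless $i=2$. Consider the maps
$$p_*\colon\operatorname{Hom}(X^{\mathcal T},X[i])\to\operatorname{Hom}(X^{\mathcal T},\overline M[i]).$$
For $i=2$, this map is dual to $p^*\colon\operatorname{Hom}(\overline M,\overline M)\to\operatorname{Hom}(X,\overline M)$, which is bijective because $\operatorname{Hom}(L,\overline M)=0$. Thus $p_*$ is bijective for all $i\ge1$. For $i=0$ it is surjective, since its target is zero. The long exact sequence of (4.2) now shows that $\operatorname{Hom}(X^{\mathcal T},X^{\mathcal T}[i])=0$ for $i\ge1$. ∎

By Lemma 4.1, applied to both $\mathcal A$ and $\mathcal H$, the construction induces an equivalence $\operatorname{add}X\simeq\operatorname{add}X^{\mathcal T}$. In particular, it preserves indecomposability.

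**Proposition 4.3.** *If $Y$ is a finite two-term silting object, then $Y^{\mathcal T}$ is silting.*

*Proof.* Write $X=Y^{\mathcal T}$ and $M=H^0Y$. By (4.2) and Proposition 4.2, it is enough to show that $\overline M\in\operatorname{thick}X$. Put $V=\operatorname{Hom}(X,\overline M[2])$, a finite dimensional module over $\operatorname{End}(X)\cong\operatorname{End}(Y)$. We realise $V$ by an object of $\mathcal D\cap\operatorname{thick}X$, and then compare this object with $\overline M[2]$.

*Step 1: resolving $V$ in $\mathcal C$.* Choose $Z\in\mathcal H_Y$ with $\operatorname{Hom}(Y,Z)\cong V$. Then $Z$ is perfect and $\operatorname{Hom}(Y,Z[i])=0$ for $i>0$. By duality, $\operatorname{Hom}(Z,Y[i])=0$ for $i>3$. Since $Y$ is silting, these vanishings imply [AI, §2] that
$$Z\in\operatorname{add}Y*\operatorname{add}Y[1]*\operatorname{add}Y[2]*\operatorname{add}Y[3].$$
In $\mathcal C$ we have $Z=0$ and $Y\cong X$. We therefore obtain triangles
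$$K\to X_1\to X_0\to K[1],\qquad X_3\to X_2\to K\to X_3[1]$$
in $\mathcal C$, with $X_i\in\operatorname{add}X$, such that $V$ is the cokernel of $\operatorname{Hom}_{\mathcal C}(X,X_1)\to\operatorname{Hom}_{\mathcal C}(X,X_0)$.

*Step 2: lifting the resolution.* Call $Z'\in\operatorname{per}\Gamma$ *good* if $\operatorname{Hom}(X,Z'[j])\to\operatorname{Hom}_{\mathcal C}(X,Z'[j])$ is bijective for all $j\le0$. Objects of $\operatorname{add}X$ are good by Lemma 4.1. By the five lemma, the cocone of a map between good objects is good. We may therefore make the following three lifts in turn.

- Lift $X_1\to X_0$ to $\operatorname{per}\Gamma$. Its cocone $K_1$ is good, and is isomorphic to $K$ in $\mathcal C$.
- Lift $X_2\to K$ to a map $X_2\to K_1$. Its cocone $K_2$ is good, and is isomorphic to $X_3$ in $\mathcal C$.
- Lift this isomorphism to a map $u\colon X_3\to K_2$.

Put $E=\operatorname{cone}(u)[2]$. This object lies in $\operatorname{thick}X$. It is zero in $\mathcal C$, so it also lies in $\mathcal D$.

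The map $u$ induces bijections on $\operatorname{Hom}(X,-[j])$ for $j\le0$. The space $\operatorname{Hom}(X,K_2[1])$ is the cokernel of $\operatorname{Hom}(X,X_2)\to\operatorname{Hom}(X,K_1)$. This cokernel can be computed in $\mathcal C$, where it embeds in $\operatorname{Hom}_{\mathcal C}(X,X_3[1])$. The latter space is zero by Lemma 4.1, applied to $Y$. As $X$ is presilting, it follows that $\operatorname{Hom}(X,E[i])=0$ for $i<0$.

The maps
$$X_0\to K_1[1]\to K_2[2]\to E$$
have cones $X_1[1]$, $X_2[2]$ and $X_3[3]$. Hence $\operatorname{Hom}(X,E[i])=0$ for $i>0$, and the composite $X_0\to E$ identifies $\operatorname{Hom}(X,E)$ with $V$.

*Step 3: comparison with $\overline M[2]$.* The surjection $\operatorname{Hom}(X,X_0)\to V$ is induced by a map $X_0\to\overline M[2]$ vanishing on $X_1$, so this map extends to $K_1[1]$. The obstructions to extending it further to $K_2[2]$ and to $E$ lie in $\operatorname{Hom}(X_2,\overline M[1])$ and $\operatorname{Hom}(X_3,\overline M)$. Both vanish by Proposition 4.2. We obtain a map $E\to\overline M[2]$ inducing bijections on $\operatorname{Hom}(X,-[i])$ for all $i$.

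The cone $N\in\mathcal D$ of this map receives no non-zero maps from $\operatorname{thick}X$. By duality,
$$\operatorname{Hom}(N,E[1])\cong\mathrm D\operatorname{Hom}(E,N[2])=0,$$
so $\overline M[2]\cong E\oplus N$. Thus $N=N'[2]$ for a summand $N'$ of $\overline M$. By (4.3),
$$\mathrm D\operatorname{Hom}(N',\overline M)\cong\operatorname{Hom}(X,N)=0.$$
Hence $N'=0$, and $\overline M[2]\cong E$ lies in $\operatorname{thick}X$. ∎

**Theorem 4.4.** *For every $\theta$, the assignment $Y\mapsto\operatorname{Fac}(w_\theta H^0Y)$ is a map $\mathsf E(\Gamma)\to\mathsf E(\mathcal W_\theta)$ sending adjacent vertices to adjacent or equal vertices. If $M\in\mathcal A$ is reachable, then $w_\theta M$ is reachable in $\mathcal W_\theta$.*

*Proof.* We saw in the proof of Proposition 4.2 that $H^0Y$ is τ-rigid, so the map is well defined by Theorem 3.2.

Take $\mathcal T=\overline{\mathcal T}_\theta$, so that $\mathcal H=\mathcal F_\theta[1]*\overline{\mathcal T}_\theta$. The additive function $\theta$ is non-negative on $\mathcal H$, and vanishes precisely on the objects of $\mathcal W_\theta$. Hence $\mathcal W_\theta$ is a Serre subcategory of $\mathcal H$, and torsion pairs in $\mathcal H$ restrict to it.

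For $Y\in\mathsf E(\Gamma)$, the object $X=Y^{\mathcal T}$ is silting and lies in $\mathsf F(\mathcal H)$, so it defines the torsion pair (4.1). For $N\in\mathcal W_\theta$, equation (4.3) gives
$$\operatorname{Hom}(X,N)\cong\operatorname{Hom}(\bar t_\theta H^0Y,N)\cong\operatorname{Hom}(w_\theta H^0Y,N).$$
Thus $\mathcal V_X\cap\mathcal W_\theta$ is the torsion-free class corresponding to $\operatorname{Fac}(w_\theta H^0Y)$, and so
$$\mathcal U_X\cap\mathcal W_\theta=\operatorname{Fac}(w_\theta H^0Y).\tag{4.4}$$

Now let $Y'$ be adjacent to $Y$, and put $X'=(Y')^{\mathcal T}$. Then $X$ and $X'$ have a common summand $G$ with indecomposable complement in $X$. Let
$$\mathcal N=\{N\in\mathcal D:\operatorname{Hom}(G,N[i])=0\text{ for all }i\}.$$
By (4.1), both $\mathcal U_X\cap\mathcal V_{X'}$ and $\mathcal U_{X'}\cap\mathcal V_X$ are contained in $\mathcal N\cap\mathcal H$. If both are zero, then $\mathcal U_X=\mathcal U_{X'}$ and there is nothing to prove. By symmetry, we may assume that $\mathcal U_X\cap\mathcal V_{X'}\ne0$.

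The objects of $\mathcal N$ are those whose cohomology with respect to $\mathcal H_X$ lies in $\operatorname{Filt}S'$, where $S'$ is the unique simple object of $\mathcal H_X$ with $\operatorname{Hom}(G,S')=0$. Being simple, $S'$ belongs to $\mathcal U_X$ or to $\mathcal V_X[1]$. Let $S$ be whichever of $S'$ and $S'[-1]$ lies in $\mathcal H$. Then $\operatorname{Filt}S$ is the heart of a bounded t-structure on $\mathcal N$ and is contained in $\mathcal H$. It follows that $\mathcal N\cap\mathcal H=\operatorname{Filt}S$.

Every non-zero object of $\operatorname{Filt}S$ has $S$ both as a subobject and as a quotient. So $S\in\mathcal U_X\cap\mathcal V_{X'}$, and therefore
$$\mathcal U_X\cap\mathcal V_{X'}=\operatorname{Filt}S,\qquad\mathcal U_{X'}\cap\mathcal V_X=0.\tag{4.5}$$
The second equality says that $\mathcal U_{X'}\subseteq\mathcal U_X$. The first then says that every object of $\mathcal U_X$ is an extension of an object of $\operatorname{Filt}S$ by an object of $\mathcal U_{X'}$.

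If $S\notin\mathcal W_\theta$, the two torsion classes therefore have the same intersection with $\mathcal W_\theta$. Suppose instead that $S\in\mathcal W_\theta$, so that the intersections differ. Let $\mathcal U$ be a torsion class of $\mathcal W_\theta$ with
$$\mathcal U_{X'}\cap\mathcal W_\theta\subsetneq\mathcal U\subseteq\mathcal U_X\cap\mathcal W_\theta.$$
Then $\mathcal U$ contains a non-zero object of $\operatorname{Filt}S$, hence $S$, and hence all of $\mathcal U_X\cap\mathcal W_\theta$. By (4.4), the images of $Y$ and $Y'$ are adjacent.

For the last statement, note that $\Gamma[1]$ is sent to the zero torsion class, that $w_\theta$ is additive, and that $w_\theta H^0Y$ is Ext-projective in $\operatorname{Fac}(w_\theta H^0Y)$. ∎

**Remark 4.5.** Suppose that $H^0\Gamma$ is finite dimensional and that $\theta$ is the g-vector of a summand $U$ of $Y$. Then $w_\theta H^0Y$ is the quotient of $H^0Y$ by the trace of $H^0U$, and the map in Theorem 4.4 is Jasso's reduction [Jas].

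## 5. Faces of Newton polytopes

Let $(Q,W)$ be a non-degenerate quiver with potential over $\mathbb C$, with complete Ginzburg dg algebra $\Gamma$. The *F-polynomial* of $M\in\mathcal A$ is
$$F_M=\sum_d\chi(\operatorname{Gr}_dM)\,y^d,$$
where $\operatorname{Gr}_dM$ is the variety of submodules of dimension vector $d$. By [DWZ, Pla], the F-polynomials of the cluster monomials of the associated cluster algebra are the $F_M$ for reachable $M$. Every skew-symmetric cluster algebra arises in this way.

For $N\in\mathcal W_\theta$, a submodule of $N$ belongs to $\mathcal W_\theta$ exactly when $\theta$ vanishes on it. The F-polynomial of $N$ as an object of $\mathcal W_\theta$, written in the original variables, is therefore
$$F^\theta_N=\sum_{\theta(d)=0}\chi(\operatorname{Gr}_dN)\,y^d.$$
We write $\operatorname{in}_\theta F_M$ for the sum of the terms of $F_M$ on whose exponents $\theta$ is maximal. We include a proof of the following known fact for completeness.

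**Lemma 5.1** ([BKT, §3], [Fei]). *A submodule $L\subseteq M$ maximises $\theta$ if and only if $t_\theta M\subseteq L\subseteq\bar t_\theta M$ and $L/t_\theta M\in\mathcal W_\theta$. Consequently*
$$\operatorname{in}_\theta F_M=y^{\underline{\dim}\,t_\theta M}\,F^\theta_{w_\theta M}.$$

*Proof.* Filter $L$ by its intersections with $t_\theta M$ and $\bar t_\theta M$. The three factors are submodules of $t_\theta M$, $w_\theta M$ and $M/\bar t_\theta M$, so their $\theta$-values are at most $\theta(t_\theta M)$, $0$ and $0$ respectively. Equality holds exactly when the first factor is $t_\theta M$, the second is semistable and the third is zero. The formula follows, since $F^\theta_{w_\theta M}$ has constant term $1$ and so is non-zero. ∎

The vertex simples of $\mathcal A$ are spherical objects of $\mathcal D$. Let $\operatorname{Br}$ be the group of autoequivalences generated by their spherical twists. We call a module *real* if it is isomorphic to $\beta(S_k)[j]$ for some $\beta\in\operatorname{Br}$, vertex $k$ and integer $j$.

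**Theorem 5.2.** *Let $M\in\mathcal A$ be reachable, and let $\theta$ be any stability parameter.*

1. *Up to a monomial factor, $\operatorname{in}_\theta F_M$ is the F-polynomial of the reachable τ-rigid object $w_\theta M$ of $\mathcal W_\theta$.*
2. *Every $\theta$-stable quotient of $w_\theta M$ is real.*
3. *Every edge of the Newton polytope of $F_M$ is parallel to the dimension vector of a real module. Every vertex is the dimension vector of a unique submodule $L$. Both $L$ and $M/L$ are rigid, and $\operatorname{Ext}^1(L,M/L)=0$.*

*Proof.* (1) This follows from Lemma 5.1 and Theorems 3.2 and 4.4.

(2) Choose a path $\Gamma[1]=Y_0,Y_1,\dots,Y_m$ in $\mathsf E(\Gamma)$ with $M\in\operatorname{add}H^0Y_m$. With notation as in the proof of Theorem 4.4, put $X_i=Y_i^{\mathcal T}$. Then $\mathcal H_{X_0}=\mathcal A[1]$. By (4.5), consecutive hearts $\mathcal H_{X_i}$ are either equal or related by a tilt at a simple object.

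By Keller–Yang [KY], a simple tilt of the standard heart is identified, by a derived equivalence, with the standard heart of the mutated quiver with potential. Its simple objects are of three kinds: a shift of the simple $S$ at which we tilt, old simples, and images of old simples under the twist at $S$ or its inverse. Since $W$ is non-degenerate, this applies at every step. By induction, the simples of each $\mathcal H_{X_i}$ are shifts of objects in the $\operatorname{Br}$-orbits of the vertex simples.

Let $N$ be a stable quotient of $w_\theta M$. It is simple in $\mathcal H$, so for each $i$ it belongs to $\mathcal U_{X_i}$ or to $\mathcal V_{X_i}$. By (4.4), it belongs to $\mathcal U_{X_m}$ but not to $\mathcal U_{X_0}$. Hence $N\in\mathcal U_{X_{i+1}}\cap\mathcal V_{X_i}$ for some $i$. By (4.5), $N$ is a simple object of $\mathcal H_{X_{i+1}}$, and so is real.

(3) By Lemma 5.1, the face on which $\theta$ is maximal contains $\underline{\dim}\,t_\theta M$ and $\underline{\dim}\,\bar t_\theta M$. It also shows that the Newton polytope and the convex hull of the dimension vectors of all submodules have the same support function, and so coincide.

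If the face is an edge, then every subobject of $w_\theta M$ in $\mathcal W_\theta$ has dimension vector parallel to it, and $w_\theta M\ne0$. Any stable quotient of $w_\theta M$ then has dimension vector parallel to the edge, and is real by (2).

If the face is a vertex, then $w_\theta M=0$, so $L=t_\theta M$ is the only submodule maximising $\theta$. The remaining statements follow from Corollary 3.3. ∎

**Remark 5.3.** The τ-rigidity in (1) and the statement about vertices in (3) use only Section 3. They therefore hold for the F-polynomial of every rigid object of a Frobenius cluster category over $\mathbb C$, whether or not it is reachable.

**Example 5.4.** Suppose that $Q$ has at least two arrows $i\to j$, and let $M$ be any τ-rigid module. Then no edge of the Newton polytope of $F_M$ is parallel to $e_i+e_j$. Indeed, for $\theta$ defining such an edge, $w_\theta M$ would be a representation of a generalised Kronecker quiver with dimension vector $(m,m)$ for some $m>0$. Every such representation has a self-extension, contradicting Theorem 3.2. By contrast, the Newton polytope of the projective module in Example 3.4 does have such an edge.

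## References

- [AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014).
- [AI] T. Aihara, O. Iyama, *Silting mutation in triangulated categories*, J. Lond. Math. Soc. 85 (2012).
- [Ami] C. Amiot, *Cluster categories for algebras of global dimension 2 and quivers with potential*, Ann. Inst. Fourier 59 (2009).
- [BKT] P. Baumann, J. Kamnitzer, P. Tingley, *Affine Mirković–Vilonen polytopes*, Publ. Math. IHÉS 120 (2014).
- [BFL] K. Baur, C. Fu, J.-R. Li, *A correspondence between additive and monoidal categorifications with application to Grassmannian cluster categories*, arXiv:2410.04401.
- [BMRRT] A. B. Buan, B. R. Marsh, M. Reineke, I. Reiten, G. Todorov, *Tilting theory and cluster combinatorics*, Adv. Math. 204 (2006).
- [CWZ] P. Cao, Y. Wang, H. Zhang, *Relative left Bongartz completions and their compatibility with mutations*, Math. Z. 305 (2023).
- [DIJ] L. Demonet, O. Iyama, G. Jasso, *τ-tilting finite algebras, bricks, and g-vectors*, Int. Math. Res. Not. (2019).
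- [DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II*, J. Amer. Math. Soc. 23 (2010).
- [Fei] J. Fei, *Combinatorics of F-polynomials*, Int. Math. Res. Not. (2023).
- [IYo] O. Iyama, Y. Yoshino, *Mutation in triangulated categories and rigid Cohen–Macaulay modules*, Invent. Math. 172 (2008).
- [Jas] G. Jasso, *Reduction of τ-tilting modules and torsion pairs*, Int. Math. Res. Not. (2015).
- [KY] B. Keller, D. Yang, *Derived equivalences from mutations of quivers with potential*, Adv. Math. 226 (2011).
- [Mou] L. Mou, *Scattering diagrams of quivers with potentials and mutations*, arXiv:1910.13714.
- [Muk] S. Mukai, *On the moduli space of bundles on K3 surfaces I*, in Vector bundles on algebraic varieties, Tata Inst. Fund. Res. (1987).
- [Pla] P.-G. Plamondon, *Cluster characters for cluster categories with infinite-dimensional morphism spaces*, Adv. Math. 227 (2011).
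- [Pol] A. Polishchuk, *Constant families of t-structures on derived categories of coherent sheaves*, Mosc. Math. J. 7 (2007).
- [Pre] M. Pressland, *Internally Calabi–Yau algebras and cluster-tilting objects*, Math. Z. 287 (2017).
- [Qin] F. Qin, *An analog of Leclerc's conjecture for bases of quantum cluster algebras*, arXiv:2004.12466.
- [Yur] T. Yurikusa, *Cluster algebras and Jacobian algebras with dense g-fans*, arXiv:2612.24232.
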